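\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\overline\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof of uniqueness in inverse boundary value problems for doubly nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^arstea and Ghosh showed that boundary measurements determine both coefficients of each of the equations
\[
\epsilon\,\pr_tu^m=\nabla\cdot(\gamma|\nabla u|^{p-2}\nabla u),
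\qquad
\nabla\cdot(\gamma|\nabla w|^{p-2}\nabla w)=Vw^m,
\]
for $m>p-1$ and $m\ne p-1$ respectively, if the domain is planar and simply connected, or if $n\ge3$ and $\gamma$ is constant along a known direction. We give a shorter proof of both theorems. For solutions that are close to a constant in relative size, the term $Vw^m$ acts as a source and disappears on linearization. This leaves a one-parameter family of linear conductivity equations, from which $m$ is absent. The first member of the family gives $\gamma$, and its derivative in the parameter gives $V$. The only inverse problems results we use are the classical ones of Sylvester--Uhlmann and Nachman.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$. Fix $T>0$, $m>0$ and $1<p<\infty$ with $p\ne2$, and write $J(\xi)=|\xi|^{p-2}\xi$. We are concerned with the recovery of the coefficients of
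\begin{equation}\label{eq:parabolic}
\epsilon(x)\pr_tu^m-\nabla\cdot\bigl(\gamma(x)J(\nabla u)\bigr)=0
\qquad\text{in }Q_T=(0,T)\times\Omega
\end{equation}
from measurements on $S_T=(0,T)\times\pr\Omega$. All coefficients in this paper are smooth and strictly positive on $\cO$.\footnote{In \cite{CarGh} this class is written $C^\infty(\Omega)$. Smoothness up to the boundary is used there too, in the global regularity estimates and in the results taken from \cite{CarFe}.}

Equation \eqref{eq:parabolic} combines the nonlinearities of the porous medium equation and of the parabolic $p$-Laplace equation. Its uses in filtration, phase transitions and glaciology are surveyed in \cite{CarGh}. The measurements are the lateral Cauchy data
\[
\mathcal C^{\mathrm{lat}}_{\epsilon,\gamma}
=\Bigl\{\bigl(u|_{S_T},\,\gamma J(\nabla u)\cdot\nu|_{S_T}\bigr):\ u\text{ is a weak solution of \eqref{eq:parabolic}},\ u(0,\cdot)=0\Bigr\}.
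\]
If $m>p-1$ and $\alpha=(m-p+1)^{-1}$, then $t^\alpha w(x)$ solves \eqref{eq:parabolic} whenever
\begin{equation}\label{eq:elliptic}
-\nabla\cdot\bigl(\gamma J(\nabla w)\bigr)+Vw^m=0\qquad\text{in }\Omega
\end{equation}
with $V=\alpha m\epsilon$. The Dirichlet-to-Neumann map of \eqref{eq:elliptic} is
\[
\Lambda_{\gamma,V}(g)=\gamma J(\nabla w_g)\cdot\nu|_{\pr\Omega},\qquad g\in C^\infty(\pr\Omega),\quad g>0,
\]
where $w_g$ is the nonnegative weak solution with trace $g$.

The linearization method for nonlinear inverse problems goes back to \cite{Is}. For the weighted $p$-Laplacian, boundary determination is due to \cite{SaZh}, and uniqueness for ordered planar weights to \cite{GuKaSa}. By linearizing at a solution without critical points, C\^arstea and Feizmohammadi \cite{CarFe} proved uniqueness in the plane, and also for weights constant in one direction. For $n\ge3$ see further \cite{LinLin} and the recent general result \cite{QXZZ}, which we do not need. Inverse source problems in which a nonlinearity restores uniqueness are studied in \cite{LiiLin,LiiJa,LinLinWang}. The two theorems below are due to C\^arstea and Ghosh \cite[Theorems 1.1 and 1.2]{CarGh}. Both assume one of the following conditions:
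\begin{enumerate}
\item[(A)] $n=2$ and $\Omega$ is simply connected;
\item[(B)] $n\ge3$ and $\xi\cdot\nabla\gamma=\xi\cdot\nabla\tilde\gamma=0$ in $\Omega$ for some $\xi\in\R^n\setminus\{0\}$.
\end{enumerate}

\begin{thm}\label{thm:parabolic}
Suppose that $m>p-1$ and that {\rm(A)} or {\rm(B)} holds. If $\mathcal C^{\mathrm{lat}}_{\epsilon,\gamma}=\mathcal C^{\mathrm{lat}}_{\tilde\epsilon,\tilde\gamma}$, then $\epsilon=\tilde\epsilon$ and $\gamma=\tilde\gamma$.
\end{thm}

\begin{thm}\label{thm:elliptic}
Suppose that $m\ne p-1$ and that {\rm(A)} or {\rm(B)} holds. If $\Lambda_{\gamma,V}=\Lambda_{\tilde\gamma,\tilde V}$, then $\gamma=\tilde\gamma$ and $V=\tilde V$.
\end{thm}

The proof in \cite{CarGh} uses a parabolic comparison principle, separate asymptotic expansions for small and large data, the theorems of \cite{CarFe}, and a further linearization that produces an equation with a potential. In the plane it then needs the simultaneous recovery of a conformal class and a potential on a surface \cite{CarLiiTzo}.

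We instead look for solutions of \eqref{eq:elliptic} of the form $w=\lambda(1+\delta u)$. With a suitable $\lambda$, the limit $\delta\to0$ is the source problem
\[
\nabla\cdot\bigl(\gamma J(\nabla u)\bigr)=sV,
\]
whose linearization has no potential. One application of the implicit function theorem justifies this for all $m\ne p-1$, and replaces both expansions and the further linearization. In the plane, the homogeneity of $J$ supplies an explicit solution of the linearized equation. This solution locates the diffeomorphism in Nachman's theorem to first order in $s$, and the recovery of $V$ comes down to a transport equation. Finally, a direct convexity argument replaces the comparison principle.

Several ideas are borrowed. The separated solutions, the use of scaling to make $V$ small, and the exponential phases of Section~\ref{sec:higher} come from \cite{CarGh}. The linearization at noncritical solutions and the recovery of $\gamma$ come from \cite{CarFe} (see also \cite{LinLin}); we include short proofs. Differentiating a family of diffeomorphisms obtained from Nachman's theorem is an idea of \cite{SunUh}. The handling of time differences by convexity follows \cite{AltLu}, and related comparison arguments are in \cite{Otto,BoStru}. Apart from standard elliptic theory \cite{GiTru}, the results used without proof are those stated in Section~\ref{sec:known}.

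Section~\ref{sec:separated} treats separated solutions, and Section~\ref{sec:reduction} derives the family of conductivity equations. Theorem~\ref{thm:elliptic} is proved in Section~\ref{sec:inverse-elliptic}, and Theorem~\ref{thm:parabolic} in Section~\ref{sec:inverse-parabolic}.

\section{The parabolic setting and separated solutions}\label{sec:separated}

We use the notion of solution of \cite{CarGh}.

\begin{dfn}
A nonnegative $u\in L^p(0,T;W^{1,p}(\Omega))\cap C([0,T];L^{m+1}(\Omega))$ is a weak solution of \eqref{eq:parabolic} if
\begin{equation}\label{eq:weak}
\int_{Q_T}\bigl(\gamma J(\nabla u)\cdot\nabla\varphi-\epsilon u^m\pr_t\varphi\bigr)\dd x\dd t=0
\end{equation}
for all $\varphi\in W_0^{1,m+1}(0,T;L^{m+1}(\Omega))\cap L^p(0,T;W_0^{1,p}(\Omega))$.
\end{dfn}

The lateral flux of $u$ is the distribution on $S_T$ defined by the left side of \eqref{eq:weak} for $\varphi\in C_c^\infty((0,T)\times\cO)$. For classical solutions it is the pointwise flux. We call a function \emph{noncritical} if it belongs to $C^\infty(\cO)$ and its gradient has no zero in $\cO$.

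\begin{prop}\label{prop:separated}
Let $m>p-1$, and let $w>0$ on $\cO$ be a noncritical solution of \eqref{eq:elliptic} with $V=\alpha m\epsilon$. Then $U=t^\alpha w$ is the only weak solution of \eqref{eq:parabolic} with zero initial value and lateral value $t^\alpha w|_{\pr\Omega}$.
\end{prop}

\begin{proof}
Since $\alpha m-1=\alpha(p-1)>0$, the function $U$ solves \eqref{eq:parabolic} pointwise, and integration by parts gives \eqref{eq:weak}. Let $u$ be a weak solution with the same data. Put
\[
z=u^m-U^m\in C([0,T];L^1(\Omega)),\qquad G=\gamma\bigl(J(\nabla u)-J(\nabla U)\bigr)\in L^{\frac p{p-1}}(Q_T).
\]
Using product test functions in \eqref{eq:weak}, we get for $\psi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $0<h<t\le T$
\begin{equation}\label{eq:increment}
\int_\Omega\epsilon\,\bigl(z(t)-z(t-h)\bigr)\psi\dd x=-\int_{t-h}^t\int_\Omega G(\tau)\cdot\nabla\psi\dd x\dd\tau .
\end{equation}
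For $t>0$ and $r\in\R$ define, suppressing the dependence on $x$,
\[
P(t,r)=\int_0^r\tanh\Bigl(\bigl(w^m+t^{-\alpha m}y\bigr)_+^{1/m}-w\Bigr)\dd y .
\]
The integrand is nondecreasing in $y$ and has the sign of $y$. Its modulus is at most $1$ and is nonincreasing in $t$. Hence $P$ is convex in $r$, nonincreasing in $t$, and $0<P(t,r)\le|r|$ for $r\ne0$. Moreover,
\[
\Psi(t):=\pr_rP(t,z(t))=\tanh\bigl(t^{-\alpha}(u-U)(t)\bigr)
\]
belongs to $L^p(a,T;W_0^{1,p}(\Omega))$ for every $a>0$, and $G\cdot\nabla\Psi\ge0$ because $J$ is monotone.

The function $N(t)=\int_\Omega\epsilon P(t,z(t))\dd x$ is continuous on $(0,T]$. The monotonicity of $P$ in $t$, its convexity in $r$, and \eqref{eq:increment} give, for a.e.\ $t>h$,
\begin{align*}
N(t)-N(t-h)&\le\int_\Omega\epsilon\bigl[P(t,z(t))-P(t,z(t-h))\bigr]\dd x\\
&\le\int_\Omega\epsilon\bigl(z(t)-z(t-h)\bigr)\Psi(t)\dd x
=-\int_{t-h}^t\int_\Omega G(\tau)\cdot\nabla\Psi(t)\dd x\dd\tau .
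\end{align*}
Divide by $h$, integrate over $t\in(a,b)$ with $0<a<b\le T$, and let $h\to0$. The time averages of $G$ converge to $G$ in $L^{p/(p-1)}$, so
\[
N(b)-N(a)\le-\int_a^b\int_\Omega G\cdot\nabla\Psi\dd x\dd t\le0 .
\]
Since $N(a)\le\int_\Omega\epsilon|z(a)|\dd x\to0$ as $a\to0$, we obtain $N\equiv0$. Thus $z=0$.
\end{proof}

\section{Reduction to a family of conductivity equations}\label{sec:reduction}

The weak solution $w_g\in W^{1,p}(\Omega)\cap L^{m+1}(\Omega)$ of \eqref{eq:elliptic} is obtained by minimizing $\int_\Omega(\frac1p\gamma|\nabla w|^p+\frac1{m+1}V|w|^{m+1})\dd x$, and its flux is defined by Green's formula. It is unique, as one sees by testing with the difference of two solutions. In particular, a positive noncritical solution with trace $g$ equals $w_g$. We use the data only through the following property. Here and below, a tilde marks objects associated with the second pair of coefficients.

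\begin{dfn}
The pairs $(\gamma,V)$ and $(\tilde\gamma,\tilde V)$ are \emph{compatible} if
\[
\gamma J(\nabla w)\cdot\nu=\tilde\gamma J(\nabla\tilde w)\cdot\nu\qquad\text{on }\pr\Omega
\]
whenever $w$ and $\tilde w$ are noncritical solutions of the respective equations \eqref{eq:elliptic}, positive on $\cO$, with the same trace.
\end{dfn}

For a smooth symmetric positive definite matrix field $A$ on $\cO$, let $\mathcal N_A$ be the linear Dirichlet-to-Neumann map $h|_{\pr\Omega}\mapsto A\nabla h\cdot\nu$ of the equation $\nabla\cdot(A\nabla h)=0$. For $\xi\ne0$ the matrix
\begin{equation}\label{eq:DJ}
DJ(\xi)=|\xi|^{p-2}\Bigl(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)
\end{equation}
is positive definite, and $DJ(\xi)\xi=(p-1)J(\xi)$.

\begin{prop}\label{prop:family}
Let $m\ne p-1$ and let the two pairs be compatible. Suppose that $v$ and $\tilde v$ are noncritical functions with a common trace $f_0$, and that
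\begin{equation}\label{eq:background}
\nabla\cdot\bigl(\gamma J(\nabla v)\bigr)=0,\qquad\nabla\cdot\bigl(\tilde\gamma J(\nabla\tilde v)\bigr)=0 .
\end{equation}
Then for small $|s|$ there are noncritical functions $u_s$, depending smoothly on $s$ in $C^{2,1/2}(\cO)$, such that
\begin{equation}\label{eq:source}
\nabla\cdot\bigl(\gamma J(\nabla u_s)\bigr)=sV,\qquad u_s|_{\pr\Omega}=f_0,\qquad u_0=v,
\end{equation}
and there are corresponding functions $\tilde u_s$. The matrices $A_s=\gamma DJ(\nabla u_s)$ and $\tilde A_s=\tilde\gamma DJ(\nabla\tilde u_s)$ satisfy
\begin{equation}\label{eq:same}
\mathcal N_{A_s}=\mathcal N_{\tilde A_s}\qquad\text{for all small }s\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\phi\in C^\infty(\pr\Omega)$ and consider, for real parameters $s,\delta,\tau$, the problem
\begin{equation}\label{eq:three}
\nabla\cdot\bigl(\gamma J(\nabla u)\bigr)=sV(1+\delta u)^m,\qquad u|_{\pr\Omega}=f_0+\tau\phi .
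\end{equation}
Since $J$ is smooth away from the origin, this is a smooth equation for $(u,s,\delta,\tau)$ near $(v,0,0,0)$ in $C^{2,1/2}(\cO)\times\R^3$. Its derivative in $u$ at that point is
\[
h\mapsto\bigl(\nabla\cdot(\gamma DJ(\nabla v)\nabla h),\,h|_{\pr\Omega}\bigr),
\]
an isomorphism onto $C^{0,1/2}(\cO)\times C^{2,1/2}(\pr\Omega)$. The implicit function theorem gives a smooth branch of solutions $u(s,\delta,\tau)$, with $\nabla u\ne0$ and $1+\delta u>0$ on $\cO$. Each solution lies in $C^\infty(\cO)$ by Schauder theory. We take $u_s=u(s,0,0)$. The same construction gives $\tilde u(s,\delta,\tau)$ and $\tilde u_s$.

Let $s,\delta>0$. As $m\ne p-1$, we may define $\lambda>0$ by $\lambda^{m-p+1}=s\delta^{p-1}$. Then $w=\lambda(1+\delta u)$ satisfies
\[
\nabla\cdot\bigl(\gamma J(\nabla w)\bigr)=(\lambda\delta)^{p-1}s\lambda^{-m}Vw^m=Vw^m .
\]
Likewise $\tilde w=\lambda(1+\delta\tilde u)$ solves the second equation, and it has the same trace as $w$. Compatibility gives, after division by $(\lambda\delta)^{p-1}$,
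\[
\gamma J(\nabla u)\cdot\nu=\tilde\gamma J(\nabla\tilde u)\cdot\nu\qquad\text{on }\pr\Omega .
\]
By continuity this also holds for $\delta=0$ and $s\ge0$. Set $\delta=0$ and differentiate at $\tau=0$. By \eqref{eq:three}, $h=\pr_\tau u(s,0,0)$ solves $\nabla\cdot(A_s\nabla h)=0$ with trace $\phi$, and similarly for the second pair. Hence $\mathcal N_{A_s}\phi=\mathcal N_{\tilde A_s}\phi$. The admissible range of $s$ is independent of $\phi$: we may multiply $\phi$ by a constant so that it has $C^{2,1/2}$ norm at most $1$, and the neighborhood given by the implicit function theorem is uniform for such $\phi$.
\end{proof}

\section{Inverse problems for the elliptic equation}\label{sec:inverse-elliptic}

Throughout this section $m\ne p-1$, the two pairs are compatible, and (A) or (B) holds.

\subsection{Known results and noncritical solutions}\label{sec:known}

We use the following two theorems on the linear problem.

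\begin{thm}[Sylvester--Uhlmann \cite{SyUh}]\label{thm:SU}
Let $n\ge3$, and let $M$ be a constant symmetric positive definite matrix.
\begin{enumerate}
\item If $\mathcal N_{\gamma M}=\mathcal N_{\tilde\gamma M}$, then $\gamma=\tilde\gamma$.
\item If $\zeta\in\C^n$, $\zeta\cdot M\zeta=0$ and $|\zeta|$ is large, then $\nabla\cdot(\gamma M\nabla h)=0$ has a solution $h=\gamma^{-1/2}e^{\zeta\cdot x}(1+r)$ with $\|r\|_{H^1(\Omega)}\le C/|\zeta|$.
\end{enumerate}
\end{thm}

The dot product on $\C^n$ is bilinear. The theorem is stated in \cite{SyUh} for $M=I$, and the substitution $y=M^{-1/2}x$ gives the form above.

\begin{thm}[Nachman {\cite[Theorem 2]{Na}}, based on \cite{Sy}]\label{thm:Na}
Assume {\rm(A)}. If $\mathcal N_A=\mathcal N_{\tilde A}$, then there is a $C^1$ diffeomorphism $\Phi$ of $\cO$, equal to the identity on $\pr\Omega$, with
\begin{equation}\label{eq:push}
\tilde A\circ\Phi=\frac{D\Phi\,A\,D\Phi^T}{\det D\Phi}.
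\end{equation}
\end{thm}

Such a $\Phi$ preserves orientation. Suppose that $\nabla\cdot(A\nabla h)=\nabla\cdot(\tilde A\nabla\tilde h)=0$ and $h=\tilde h$ on $\pr\Omega$. A change of variables and uniqueness in the Dirichlet problem then give
\begin{equation}\label{eq:transport}
\tilde h\circ\Phi=h,\qquad(\tilde A\nabla\tilde h)\circ\Phi=\frac{D\Phi\,A\nabla h}{\det D\Phi}.
\end{equation}

We also use two facts about the weak solution $v$ of $\nabla\cdot(\gamma J(\nabla v))=0$ with smooth trace $f_0$. First, $v\in C^{1,\beta}(\cO)$ for some $\beta>0$ \cite[Theorem 1]{Lie}. Second, if (A) holds and $f_0$ has only one local maximum and one local minimum, then $\nabla v$ has no zero in $\Omega$ \cite[Theorem 5.1]{AlSi}.

\begin{lem}\label{lem:noncritical}
There are noncritical solutions $v,\tilde v$ of \eqref{eq:background} with the same trace.
\end{lem}

\begin{proof}
In case (B), rotate the coordinates so that $\pr_n\gamma=\pr_n\tilde\gamma=0$, and take $v=\tilde v=x_n$.

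In case (A), parametrize $\pr\Omega$ regularly by $\theta\in\R/2\pi\mathbb Z$ and take $f_0=\cos\theta$. In $\Omega$ the solution $v$ has no critical point, so it is smooth there, has no interior extremum, and satisfies
\[
\Bigl(I+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\Bigr):D^2v+\nabla\log\gamma\cdot\nabla v=0 .
\]
This is a uniformly elliptic linear equation with bounded coefficients. Hopf's lemma gives $\pr_\nu v\ne0$ at $\theta=0,\pi$. At all other boundary points the tangential derivative is nonzero. Thus $\nabla v\ne0$ on $\cO$, the coefficients are H\"older continuous on $\cO$, and Schauder theory gives $v\in C^\infty(\cO)$. The same applies to $\tilde v$.
\end{proof}

We fix these $v,\tilde v$ and use the notation of Proposition~\ref{prop:family}. Put
\[
\sigma_s=\gamma|\nabla u_s|^{p-2},\qquad R=\pr_su_s|_{s=0},\qquad S=\tilde R-R .
\]
Differentiating \eqref{eq:source} gives
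\begin{equation}\label{eq:R}
\nabla\cdot(A_0\nabla R)=V,\qquad\nabla\cdot(\tilde A_0\nabla\tilde R)=\tilde V,\qquad S|_{\pr\Omega}=0 .
\end{equation}
In case (A), we let $\Phi_s$ be a diffeomorphism given by \eqref{eq:same} and Theorem~\ref{thm:Na}. No regularity of $\Phi_s$ in $s$ is assumed.

\subsection{Recovery of $\gamma$}

\begin{prop}\label{prop:gamma}
We have $\gamma=\tilde\gamma$ and $v=\tilde v$. In particular $A_0=\tilde A_0$.
\end{prop}

\begin{proof}
In case (B), $A_0=\gamma M$ and $\tilde A_0=\tilde\gamma M$ with $M=I+(p-2)e_n\otimes e_n$, so Theorem~\ref{thm:SU} applies.

In case (A), $A_0\nabla v=(p-1)\gamma J(\nabla v)$ is divergence free, and so is $\tilde A_0\nabla\tilde v$. Hence \eqref{eq:transport} holds for $v$, $\tilde v$ and $\Phi_0$. By \eqref{eq:DJ},
\[
\sigma_0I=A_0-\frac{p-2}{p-1}\,\frac{A_0\nabla v\otimes A_0\nabla v}{A_0\nabla v\cdot\nabla v},
\]
and likewise with tildes. By \eqref{eq:transport}, the last term obeys the same transformation law \eqref{eq:push} as $A_0$. Therefore
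\[
(\tilde\sigma_0\circ\Phi_0)\,I=\sigma_0\,\frac{D\Phi_0D\Phi_0^T}{\det D\Phi_0}.
\]
So $\Phi_0$ is conformal and orientation preserving, that is, holomorphic. It is the identity on $\pr\Omega$, hence everywhere. It follows that $\tilde v=v$ and $\tilde\sigma_0=\sigma_0$, and so $\tilde\gamma=\gamma$.
\end{proof}

In view of \eqref{eq:R}, we will have $V=\tilde V$ once we show that $S=0$.

\subsection{Recovery of $V$ in the plane}

\begin{prop}\label{prop:plane}
In case {\rm(A)}, $S=0$.
\end{prop}

\begin{proof}
All remainder estimates below are uniform on $\cO$ as $s\to0^+$. Let $j_s=\gamma J(\nabla u_s)$, so that $\nabla\cdot j_s=sV$, and define
\[
h_s=u_s-(p-1)s\,\pr_su_s .
\]
Since $A_s\nabla u_s=(p-1)j_s$ and $A_s\nabla\pr_su_s=\pr_sj_s$, we have
\[
A_s\nabla h_s=(p-1)(j_s-s\,\pr_sj_s).
\]
This field is divergence free and equals $(p-1)j_0+O(s^2)$. Also $h_s$ has trace $f_0$, and $h_s=v-(p-2)sR+O(s^2)$.

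Fix $x_0\in\pr\Omega$, and let $\perp$ denote rotation by $\pi/2$. As $\Omega$ is simply connected, there is a function $h_s^*$ with $\nabla h_s^*=(A_s\nabla h_s)^\perp$ and $h_s^*(x_0)=0$. It satisfies $h_s^*=h_0^*+O(s^2)$. Put $F_s=(h_s,h_s^*)$, and define $\tilde F_s$ in the same way. Proposition~\ref{prop:gamma} gives $\tilde F_0=F_0$, so
\[
F_s=F_0-(p-2)s\,(R,0)+O(s^2),\qquad\tilde F_s=F_0-(p-2)s\,(\tilde R,0)+O(s^2).
\]
On the other hand, $\tilde F_s\circ\Phi_s=F_s$. For the first component this is \eqref{eq:transport}. The second components agree at $x_0$, and their gradients agree by \eqref{eq:transport} and the identity $L^T(L\eta)^\perp=(\det L)\eta^\perp$ for $2\times2$ matrices $L$. Consequently
\begin{equation}\label{eq:F}
F_0\circ\Phi_s-F_0=(p-2)s\,\bigl(\tilde R\circ\Phi_s-R,\,0\bigr)+O(s^2).
\end{equation}

The rows of $DF_0$ are $\nabla v$ and $(p-1)\sigma_0(\nabla v)^\perp$. Thus $DF_0$ is invertible on $\cO$, and
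\[
DF_0\,Y=(1,0),\qquad\text{where }Y=\nabla v/|\nabla v|^2 .
\]
By Taylor's formula there are $c,r>0$ such that $|F_0(y)-F_0(x)|\ge c|y-x|$ for $x,y\in\cO$ with $|y-x|\le r$. The right side of \eqref{eq:F} is bounded by $Cs$. Hence the continuous function $|\Phi_s(x)-x|$ takes no value in $(Cs/c,r]$. It vanishes on $\pr\Omega$, and $\cO$ is connected, so it is at most $Cs/c$ for small $s$. We may therefore expand \eqref{eq:F} about $x$, which gives
\begin{equation}\label{eq:Phi}
\Phi_s(x)=x+(p-2)s\,S(x)Y(x)+O(s^2).
\end{equation}

Finally, $\det A_s=(p-1)\sigma_s^2$, so taking determinants in \eqref{eq:push} gives $\tilde\sigma_s\circ\Phi_s=\sigma_s$. Into this we insert \eqref{eq:Phi} and the expansion
\[
\sigma_s=\sigma_0+(p-2)s\,\sigma_0\,Y\cdot\nabla R+O(s^2),
\]
together with its counterpart for $\tilde\sigma_s$. Since $p\ne2$, the terms of order $s$ yield
\[
0=S\,Y\cdot\nabla\sigma_0+\sigma_0\,Y\cdot\nabla S=Y\cdot\nabla(\sigma_0S).
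\]
The bounded function $v$ increases at unit rate along the integral curves of $Y$. So every such curve reaches $\pr\Omega$, where $S=0$. Hence $S=0$ in $\Omega$.
\end{proof}

\subsection{Recovery of $V$ in higher dimensions}\label{sec:higher}

\begin{prop}\label{prop:higher}
In case {\rm(B)}, $S=0$.
\end{prop}

\begin{proof}
Recall that $v=x_n$ and $A_0=\tilde A_0=\gamma M$, with $M=I+(p-2)e_n\otimes e_n$. Differentiating \eqref{eq:DJ} at $e_n$ shows that $s^{-1}(\tilde A_s-A_s)\to(p-2)\gamma B(\nabla S)$ uniformly, where
\[
B(\eta)=\eta_nI+(p-4)\eta_n\,e_n\otimes e_n+\eta\otimes e_n+e_n\otimes\eta .
\]
Let $h_\pm\in H^1(\Omega)$ solve $\nabla\cdot(\gamma M\nabla h_\pm)=0$. Let $h_{+,s}$ and $h_{-,s}$ have the same traces and solve the equations with matrices $A_s$ and $\tilde A_s$ respectively. They tend to $h_\pm$ in $H^1(\Omega)$ as $s\to0$. By \eqref{eq:same} and Green's formula,
\[
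\int_\Omega(\tilde A_s-A_s)\nabla h_{+,s}\cdot\nabla h_{-,s}\dd x=0 .
\]
Dividing by $(p-2)s$ and letting $s\to0^+$, we obtain
\begin{equation}\label{eq:identity}
\int_\Omega\gamma B(\nabla S)\nabla h_+\cdot\nabla h_-\dd x=0 .
\end{equation}

Let $k\in\R^n$ be neither parallel nor perpendicular to $e_n$. The hyperplane $(Mk)^\perp$ differs from $\{x_n=0\}$ and has dimension at least two. It therefore contains vectors $a,b$ that are orthonormal for the inner product given by $M$, with $a_n\ne0$. Put $\rho=a+ib$ and
\[
\zeta_\pm=\tfrac i2k\pm\Bigl(\sqrt{\tau^2+\tfrac14k\cdot Mk}\;a+i\tau b\Bigr).
\]
Then $\zeta_\pm\cdot M\zeta_\pm=0$ and $\zeta_++\zeta_-=ik$. For the corresponding solutions $h_\pm$ from Theorem~\ref{thm:SU}, we have $\tau^{-1}\gamma^{1/2}e^{-\zeta_\pm\cdot x}\nabla h_\pm\to\pm\rho$ in $L^2(\Omega)$ as $\tau\to\infty$. Divide \eqref{eq:identity} by $\tau^2$, pass to the limit, and integrate by parts using $S|_{\pr\Omega}=0$. This gives
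\[
\bigl(B(k)\rho\cdot\rho\bigr)\int_\Omega Se^{ik\cdot x}\dd x=0 .
\]
The relations $\rho\cdot M\rho=k\cdot M\rho=0$ say that $\rho\cdot\rho=-(p-2)\rho_n^2$ and $k\cdot\rho=-(p-2)k_n\rho_n$. Hence
\[
B(k)\rho\cdot\rho=k_n\,\rho\cdot\rho+(p-4)k_n\rho_n^2+2\rho_n\,k\cdot\rho=-2(p-1)k_n\rho_n^2\ne0 .
\]
So the Fourier transform of $S$, extended by zero, vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
If $\Lambda_{\gamma,V}=\Lambda_{\tilde\gamma,\tilde V}$, the two pairs are compatible. Proposition~\ref{prop:gamma} gives $\gamma=\tilde\gamma$ and $A_0=\tilde A_0$. Propositions~\ref{prop:plane} and~\ref{prop:higher} give $S=0$, and then $\tilde V-V=\nabla\cdot(A_0\nabla S)=0$ by \eqref{eq:R}.
\end{proof}

\section{The parabolic inverse problem}\label{sec:inverse-parabolic}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Put $V=\alpha m\epsilon$ and $\tilde V=\alpha m\tilde\epsilon$. Let $w,\tilde w$ be positive noncritical solutions of the two equations \eqref{eq:elliptic} with a common trace $g$. The Cauchy data of $t^\alpha w$ are
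\[
\bigl(t^\alpha g,\ t^{\alpha(p-1)}\gamma J(\nabla w)\cdot\nu\bigr).
\]
By hypothesis, they are also the Cauchy data of a weak solution of the second parabolic equation with zero initial value. By Proposition~\ref{prop:separated} that solution is $t^\alpha\tilde w$, whose flux is $t^{\alpha(p-1)}\tilde\gamma J(\nabla\tilde w)\cdot\nu$. Thus $(\gamma,V)$ and $(\tilde\gamma,\tilde V)$ are compatible. This is the only property of the data used in Section~\ref{sec:inverse-elliptic}. We conclude that $\gamma=\tilde\gamma$ and $V=\tilde V$, and hence that $\epsilon=\tilde\epsilon$.
\end{proof}

\end{document}
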